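\documentclass{article}
\usepackage[tbtags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eth}{\mathbb{E}_{\rm th}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\d}{{\rm d}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{{\rm op}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\it Remark\/}

\begin{document}
\title{Quenched large deviations for interacting diffusions with random couplings}
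\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study path-dependent diffusions in random media that interact through independent Gaussian couplings of variance $1/N$. The model includes the asymmetric spin glass dynamics of Ben Arous and Guionnet and random recurrent neural networks. We prove matching large deviation upper and lower bounds for almost every realization of the couplings and the media. At every temperature and for every time horizon, the bounds hold for bounded statistics of the trajectories in a neighborhood of their mean-field limit. At high temperature we obtain a full quenched large deviation principle for finite-valued observables and for the empirical measure of the phases at finitely many times. The rate function comes from a replica-symmetric formula on path space, and in general it differs from the annealed one. The proof is a cavity argument in which causality replaces the usual high-temperature condition.
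\end{abstract}

\section{Introduction}

Diffusions with random couplings are a standard model for spin glass dynamics and for large networks of neurons. We consider the system
\[
\d\theta^i(t)=\sum_{j\neq i}J_{ij}\,S_t(\omega^j,\theta^j)\,\d t+\d B^i(t),\qquad t\in[0,T],\quad 1\le i\le N.
\]
The $J_{ij}$ are independent centered Gaussian variables of variance $1/N$, and the $\omega^i$ are i.i.d.\ media variables. The output $S_t$ of a particle is any bounded measurable function of its medium and of its past. Nonlinear single-particle dynamics are covered by a change of variables (Subsection~\ref{subsec:examples}). We are interested in the empirical measure
\[
L_N=\frac1N\sum_{i=1}^N\delta_{(\omega^i,\theta^i)}.
\]

The large deviations of $L_N$ have been studied since~\cite{bag} under the \emph{annealed} law, which averages over the couplings. Under this law a rare event may be produced by an atypical network. In the applications, however, the network is drawn once and only the noise fluctuates. This is the \emph{quenched} problem. The annealed rate function gives a quenched upper bound, which is not sharp in general.

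Our main results are the following (see Section~\ref{sec:main}).
\begin{enumerate}
\item We compute the almost sure limit of the quenched cumulant generating function of $L_N$ by a replica-symmetric formula on path space. The formula holds for small bounded tilts at every temperature and time horizon, and for a large class of tilts at high temperature.
\item At every temperature and time horizon, we deduce matching quenched upper and lower bounds for any non-degenerate finite family of bounded path statistics, in a neighborhood of its mean-field value.
\item At high temperature, we deduce a full quenched large deviation principle (LDP) for finite-valued observables, and for the empirical measure of the phases at finitely many times.
\end{enumerate}
These are Theorems~\ref{t:free}, \ref{t:local} and~\ref{t:full}. We know of no earlier identification of a quenched rate function for this model, at any temperature.

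We do not prove a quenched LDP on the whole space of path measures. Very strong tilts lead to a non-convex spin glass at low temperature (compare~\cite{mourrat}), where we do not expect replica symmetry. We also do not treat symmetric, non-centered or non-Gaussian couplings.

\bigskip
\noindent\textbf{Related works.} Our starting point is the paper of Baldasso, Pereira and Reis~\cite{bpr}. Following Dai Pra and den Hollander~\cite{dpdh}, they prove an annealed LDP for path-dependent mean-field diffusions in random media, and they leave the quenched case aside. When the disorder is attached to the sites, Lu\c{c}on~\cite{lucon} proved a quenched LDP for instantaneous interactions. In that setting the particles can be compared with independent ones by a change of measure that depends only on the empirical measure. Frozen couplings of size $N^{-1/2}$ do not allow this.

For such couplings, the mean-field limit was predicted in~\cite{scs}. Ben Arous and Guionnet~\cite{bag} proved an annealed LDP at high temperature, and an annealed upper bound for symmetric couplings~\cite{bag2}. Guionnet~\cite{guionnet} obtained the limit at all temperatures. Cabana and Touboul~\cite{ct1,ct2} treated delays and state-dependent interactions; their quenched result is the upper bound with the annealed rate function. Later work addresses universality and rates of convergence~\cite{dlz,ah,touboul}, replicas and disorder-dependent initial conditions~\cite{msv}, and applications of the annealed rate function~\cite{mkh}. Quenched LDPs are known for the spherical model, which can be diagonalized~\cite{bdg}, and for short-range spin glasses~\cite{bs}.

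In equilibrium, Chen and Issa~\cite{ci1,ci2} recently proved quenched LDPs for the magnetization of mean-field spin glasses, including non-convex models at high temperature. Our interpolation for a single particle is Talagrand's cavity method, as he developed it for the Sherrington--Kirkpatrick and perceptron models~\cite[Chapters 1--3]{talagrand}. A cavity method for untilted dynamics is made rigorous in~\cite{dgpz}.

\bigskip
\noindent\textbf{Proof overview.} The tilted quenched law is a spin glass whose spins are trajectories. A particle added to the system feels two Gaussian fields. The first is its input, whose covariance is the overlap of the outputs of the other particles. The second records its effect on the others, and its covariance is the overlap of their noises. We show that both overlaps converge to the solution of a single-site fixed-point problem.

Such arguments normally need weak coupling to produce a contraction. Here we use the direction of time. Without tilt, the output overlap reacts only to earlier inputs. The noise overlap does not react to the input at all, and it reacts to the second field only at later times. Measuring the two overlaps with reciprocal time weights therefore gives a contraction at any temperature, and the contraction survives a small tilt (Lemma~\ref{l:contraction}). As in~\cite{bag}, we first freeze the outputs on a time grid. The admissible size of the tilt does not depend on the grid.

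\bigskip
\noindent\textbf{Organization of the paper.} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:model} defines the model and the single-site problem, and Section~\ref{sec:main} states the results. Three fundamental lemmas are stated in Section~\ref{sec:lemmas} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:rs} solves the single-site problem, Section~\ref{sec:cavity} identifies the quenched free energy, and Section~\ref{sec:ldp} derives the large deviation bounds. The appendix removes the time grid.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Let $\H=L^2([0,T])$, with inner product $(\cdot,\cdot)$ and norm $|\cdot|$. A \emph{kernel} is an element of $L^2([0,T]^2)$, identified with a Hilbert--Schmidt operator on $\H$. We write $(K,K')$, $\|K\|$ and $\|K\|_\op$ for the inner product, the norm and the operator norm of kernels. The integral of $\psi$ against $\mu$ is denoted $\mu(\psi)$. The letter $c$ stands for a finite constant that may change from line to line.

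If $\Xi$ is a centered Gaussian vector of $\H$ with $\E|\Xi|^2\le\kappa$, then
\begin{equation}\label{eq:chi}
\E e^{t|\Xi|^2}\le(1-2t\kappa)^{-1/2},\qquad 0\le 2t\kappa<1 .
\end{equation}

\subsection{Wiener chaos}

We use the following facts from~\cite{janson}. For independent Brownian motions $B^1,B^2,\dots$, let
\[
X^{ab}(K)=\iint K(s,t)\,\d B^a(s)\,\d B^b(t)
\]
be the double Wiener--It\^o integral. It is centered, and $\|X^{ab}(K)\|_2\le\sqrt2\|K\|$. Its conditional expectation given the paths up to time $s$ is $X^{ab}(K\one_{[0,s]^2})$. The Wick product $X^{ab}(K)\diamond X^{a'b'}(K')$ is the fourfold integral of $K\otimes K'$. It is centered, with $L^2$ norm at most $\sqrt{24}\|K\|\|K'\|$. An element $F$ of the $k$-th chaos satisfies $\|F\|_q\le q^{k/2}\|F\|_2$ for $q\ge2$. A \emph{polynomial of degree at most $k$} is a sum of elements of the chaoses of order at most $k$.

\section{The network model and related objects}\label{sec:model}

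\subsection{Definition}

Let $\mu_{\rm med}$ be a probability measure on a Polish space $\Omega$. Let $P$ be the law on $C([0,T])$ of a Brownian motion with initial distribution $\mu_0$. The state of a particle is $z=(\omega,\theta)\in\sZ=\Omega\times C([0,T])$.

The \emph{disorder} consists of independent variables $\omega^i\sim\mu_{\rm med}$ and $J_{ij}\sim\mathcal N(0,1/N)$, $i\ne j$. We set $J_{ii}=0$. Almost sure statements hold for any coupling of the disorder across values of $N$. We will use that $\|J\|_\op\le3$ outside an event whose probability is exponentially small in $N$~\cite{vershynin}.

\begin{definition}
Given the disorder, the quenched law $\bP_N$ is the law of the weak solution of
\begin{equation}\label{eq:system}
\d\theta^i(t)=\sum_{j}J_{ij}S_t(z^j)\,\d t+\d B^i(t),\qquad z^j=(\omega^j,\theta^j),
\end{equation}
with i.i.d.\ initial positions of law $\mu_0$. For a bounded measurable $\varphi:\sZ\to\R$, called a \emph{tilt}, we set
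\[
Z_N(\varphi)=\bE_N\exp\sum_{i=1}^N\varphi(z^i).
\]
\end{definition}

Quenched initial conditions can be included in $\omega$.

\subsection{General assumptions}

We assume only that $S_t(\omega,\theta)$ is progressively measurable, with $\omega$ known at time zero, and that $|S_t|\le A$. Girsanov's Theorem then gives weak existence and uniqueness for~\eqref{eq:system}. The strength of the interaction is measured by
\[
\kappa=A^2T,\qquad\text{so that}\quad |S(z)|^2\le\kappa\ \text{ in }\H .
\]

Let $P_\varphi$ be the probability measure proportional to $e^{\varphi(\omega,\cdot)}P$. We call $\varphi$ \emph{$L$-regular} if
\begin{equation}\label{eq:regular}
\|F\|_{L^q(P_{s\varphi})}\le L\,q^{k/2}\|F\|_{L^2(P)}
\end{equation}
for all $\omega$, all $s\in[0,1]$, $q\ge2$, $1\le k\le4$, and all $F$ in the $k$-th chaos of $\theta-\theta(0)$. Every tilt is $e^{\|\varphi\|_\infty}$-regular. We work with a class $\sA$ of tilts in one of two regimes.

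\smallskip
\noindent\textbf{Regime I.} The value of $\kappa$ is arbitrary, and $\sA=\{\varphi:\|\varphi\|_\infty<L\}$ for a small $L=L(\kappa)>0$.

\smallskip
\noindent\textbf{Regime II.} The value of $L>1$ is arbitrary, $\sA$ is the set of tilts that are $L'$-regular for some $L'<L$, and $\kappa\le\kappa(L)$ for a small $\kappa(L)>0$.

\smallskip
In both regimes $\sA$ is open in the uniform norm and star-shaped around $0$.

\subsection{Examples}\label{subsec:examples}

\subsubsection{Asymmetric spin glass dynamics}
Without its diagonal couplings, the model of~\cite{bag} reads
\[
\d x^i=-U'(x^i)\,\d t+\beta\sum_jJ_{ij}x^j\,\d t+\d B^i,
\]
where the potential $U$ confines the spins to $(-\mathfrak s,\mathfrak s)$. For $P$-almost every $\theta$, the equation $x(t)=\theta(t)-\int_0^tU'(x(s))\,\d s$ defines $x$ as an adapted function of $\theta$. With $S_t=\beta x(t)$ we recover the model, and $\kappa=\beta^2\mathfrak s^2T$. Every bounded measurable function of $x$ is a tilt.

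\subsubsection{Networks of neurons}
The same substitution covers the networks of~\cite{scs}, where $U$ is quadratic and $S_t=\beta\tanh x(t)$. Since no continuity is needed, $S_t$ may also be a bounded function of the last time at which the potential was above a threshold. This is the spike mechanism suggested in~\cite{bpr}.

\subsection{The single-site family}\label{subsec:single}

A \emph{parameter} is a quadruple $p=(C,Q,\hat C,\hat Q)$ of symmetric kernels with
\[
0\le Q\le C,\qquad \tr C\le\kappa,\qquad \hat Q\ge0,\qquad \tr\hat Q<\infty .
\]
Given $p$, take the following independent variables.
\begin{itemize}
\item \emph{Frozen variables:} $\omega\sim\mu_{\rm med}$, $\xi\sim\mathcal N(0,Q)$ and $g\sim\mathcal N(0,\hat Q)$.
\item \emph{Thermal variables:} $\zeta\sim\mathcal N(0,C-Q)$, $\theta(0)\sim\mu_0$ and a Brownian motion $B$.
\end{itemize}
Let $\Eth$ denote the expectation over the thermal variables. With $z=(\omega,\theta)$ and $S=S(z)$, define
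\begin{equation}\label{eq:site}
\begin{gathered}
\theta(t)=\theta(0)+\int_0^t(\xi+\zeta)\,\d s+B(t),\\
w=\exp\Big\{\varphi(z)+(g,S)+\tfrac12\big(S,(\hat C-\hat Q)S\big)\Big\},\qquad W=\Eth w .
\end{gathered}
\end{equation}
We write $\langle F\rangle=\Eth[Fw]/W$. Superscripts denote replicas, which share the frozen variables and are independent under $\langle\cdot\rangle$.

Define $\sT_\varphi(p)=(C',Q',\hat C',\hat Q')$ by requiring that, for every kernel $K$,
\begin{equation}\label{eq:map}
\begin{aligned}
C'&=\E\langle S^1\otimes S^1\rangle, &\qquad (\hat C',K)&=\E\langle X^{11}(K)\rangle,\\
Q'&=\E\langle S^1\otimes S^2\rangle, & (\hat Q',K)&=\E\langle X^{12}(K)\rangle .
\end{aligned}
\end{equation}
The \emph{replica-symmetric functional} is
\begin{equation}\label{eq:functional}
\Phi(\varphi,p)=\E\log W-\tfrac12(C,\hat C)+\tfrac12(Q,\hat Q).
\end{equation}

\section{Statement of main results}\label{sec:main}

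Our first result identifies the quenched free energy.

\begin{theorem}[Proof in Sections~\ref{sec:rs} and~\ref{sec:cavity}]\label{t:free}
The constants $L(\kappa)$ and $\kappa(L)$ can be chosen so that, in both regimes, the following holds for every $\varphi\in\sA$.
\begin{enumerate}
\item The iterates $\sT_\varphi^k(0)$ converge to a fixed point $p_\varphi=(C,Q,\hat C,\hat Q)$ of $\sT_\varphi$. Set $\Lambda(\varphi)=\Phi(\varphi,p_\varphi)$, and let $\mu_\varphi$ be the law of $z$ under $\E\langle\cdot\rangle$ at this fixed point.
\item For almost every realization of the disorder,
\[
\lim_{N\to\infty}\frac1N\log Z_N(\varphi)=\Lambda(\varphi).
\]
\item The function $\Lambda$ is Fr\'echet differentiable at $\varphi$, with derivative $\psi\mapsto\mu_\varphi(\psi)$.
\item We have
\begin{equation}\label{eq:rate}
H(\varphi):=\mu_\varphi(\varphi)-\Lambda(\varphi)=\E\Big\langle\log\frac wW\Big\rangle-\frac12(\hat Q,C-Q).
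\end{equation}
This quantity is strictly positive unless $\varphi$ is $\mu_{\rm med}\otimes P$-almost surely a function of $\omega$.
\end{enumerate}
\end{theorem}

For $\varphi=0$ the fixed point has $\hat C=\hat Q=0$. The corresponding measure, which we denote by $\mu^*$, is the usual mean-field limit: a Brownian motion driven by a Gaussian field of covariance $\mu^*(S\otimes S)$.

Call a bounded measurable $\psi:\sZ\to\R^k$ \emph{non-degenerate} if no $\lambda\cdot\psi$ with $\lambda\ne0$ is $\mu_{\rm med}\otimes P$-almost surely a function of $\omega$.

\begin{theorem}[Every temperature; proof in Section~\ref{sec:ldp}]\label{t:local}
Let $A$ and $T$ be arbitrary, and let $\sA$ be as in Regime~I.
\begin{enumerate}
\item Let $\psi$ be non-degenerate, and let $\lambda_0>0$ be such that $\lambda\cdot\psi\in\sA$ for $|\lambda|\le\lambda_0$. Define
\[
H_\psi(y)=\max_{|\lambda|\le\lambda_0}\{\lambda\cdot y-\Lambda(\lambda\cdot\psi)\}.
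\]
There is a deterministic open neighborhood $\mathcal U$ of $\mu^*(\psi)$ such that, almost surely, for every non-empty open set $O\subset\mathcal U$,
\[
\lim_{N\to\infty}\frac1N\log\bP_N\big(L_N(\psi)\in O\big)=-\inf_OH_\psi .
\]
\item Let $\varphi\in\sA$ be continuous, and let $B(\mu_\varphi,\delta)$ be the bounded-Lipschitz ball of radius $\delta$. Almost surely,
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\Big|\frac1N\log\bP_N\big(L_N\in B(\mu_\varphi,\delta)\big)+H(\varphi)\Big|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[High temperature; proof in Section~\ref{sec:ldp}]\label{t:full}
Let $\Psi:\sZ\to\mathcal X$ be either of the following maps.
\begin{enumerate}
\item A measurable map to a finite set $\mathcal X$ with $\inf_{\omega,x}P(\Psi(\omega,\cdot)=x)>0$.
\item The phases $\Psi(z)=(\theta(t_1),\dots,\theta(t_k))\bmod1$, with values in the torus $\mathcal X=(\R/\mathbb Z)^k$, where $0<t_1<\dots<t_k\le T$.
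\end{enumerate}
There is $\kappa_0>0$, depending only on $\Psi$ and $P$, with the following property. If $\kappa\le\kappa_0$, then for almost every realization of the disorder, $N^{-1}\sum_i\delta_{\Psi(z^i)}$ satisfies under $\bP_N$ an LDP on the space of probability measures on $\mathcal X$. The speed is $N$, and the good rate function is
\[
\mu\mapsto\sup_{\psi\in C(\mathcal X)}\{\mu(\psi)-\Lambda(\psi\circ\Psi)\}.
\]
\end{theorem}

\begin{remark}\rm
Quenched and annealed deviations already differ when there are no media and $S\equiv A$. In this case $C=Q$, and~\eqref{eq:functional} reduces to $\Lambda(\varphi)=\E\log\Eth e^{\varphi}$. The annealed limit is $\log\E\Eth e^{\varphi}$. It is strictly larger as soon as $\Eth e^\varphi$ depends on $\xi$.
\end{remark}

\section{Fundamental Lemmas}\label{sec:lemmas}

\subsection{Cavity structures}

The next definition covers both the single-site problem and the environment of one particle in the finite system.

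\begin{definition}
A \emph{structure} consists of a probability space $(\Sigma,\gamma)$, a trace-class covariance $\Gamma$, a symmetric kernel $V$, and two Gaussian fields
\[
\xi(\sigma)=\sum_j\mathsf g_je_j(\sigma),\qquad g(\sigma)=\sum_j\mathsf g'_je'_j(\sigma),\qquad\sigma\in\Sigma .
\]
Here the $\mathsf g_j,\mathsf g_j'$ are independent standard normal variables. The maps $e_j,e_j':\Sigma\to\H$ are measurable, and $\sum_j(|e_j|^2+|e_j'|^2)$ is bounded.
\end{definition}

The frozen variables of a structure are $\omega$, $\xi(\cdot)$ and $g(\cdot)$. Its thermal variables are $\sigma\sim\gamma$, $\zeta\sim\mathcal N(0,\Gamma)$, $\theta(0)$ and $B$. We define $\theta$, $w$, $W$ and $\langle\cdot\rangle$ by~\eqref{eq:site}, with $\xi(\sigma)$, $g(\sigma)$ and $V$ in place of $\xi$, $g$ and $\hat C-\hat Q$. We write $\nu=\E\langle\cdot\rangle$ and $\Xi=\xi(\sigma)+\zeta$.

For replicas $\sigma^a,\sigma^b$, the \emph{overlaps} are
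\[
\bC^{ab}=\E[\xi(\sigma^a)\otimes\xi(\sigma^b)]+\delta_{ab}\Gamma,\qquad
\bD^{ab}=\E[g(\sigma^a)\otimes g(\sigma^b)]+\delta_{ab}V ,
\]
where the expectations are over the fields. The structure has \emph{size} $(r,\delta)$ if, for all $\sigma^1$,
\[
\tr\bC^{11}\le\kappa,\qquad\|\bD^{11}\|\le r,\qquad\|V\|_\op\le1+2r,
\]
and if $\gamma^{\otimes2}(\|\bD^{12}\|>r)\le\delta$. A parameter $p$ defines a structure on any $(\Sigma,\gamma)$, with fields that do not depend on $\sigma$. Its overlaps are $(\bC^{11},\bC^{12},\bD^{11},\bD^{12})=p$.

Let $\E^\sigma$ be the expectation over all remaining variables when the replicas $\sigma^1,\dots,\sigma^4$ are fixed. Under $\E^\sigma$, the $B^a$ are independent Brownian motions, independent of the other basic variables. For a function $F$ of $k\le4$ replicas,
\begin{equation}\label{eq:nu}
\nu(F)=\int\E^\sigma[F\varrho_k]\,\d\gamma^{\otimes k},\qquad\varrho_k=w^1\cdots w^k/W^k .
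\end{equation}

\begin{lemma}[Weight Lemma]\label{l:weights}
Let $\varphi\in\sA$, and consider a structure of size $(r,\delta)$. In Regime~I assume $L,r\le1$. In Regime~II assume that $\kappa(L^2+r)$ is below a small absolute constant. There is $M\ge1$, depending only on $\kappa$ in Regime~I and only on $L$ in Regime~II, such that the following holds for all $\sigma^1,\dots,\sigma^4$.
\begin{enumerate}
\item $\E^\sigma[\varrho_k|F|]\le M\|F\|_2$ for $k\le4$ and every polynomial $F$ of degree at most $4$ in $B^1,\dots,B^k$.
\item $\E^\sigma\varrho_2\ge1/M$.
\item In Regime~I, suppose that $L\le r$, $\delta\le2r$ and $\|\bD^{ab}\|\le r$ for all $a,b\le4$. If $F$ does not depend on $g$, then
\[
|\E^\sigma[F\varrho_4]-\E^\sigma F|\le\varepsilon(r)\,(\E^\sigma F^2)^{1/2}.
\]
The function $\varepsilon$ depends only on $\kappa$, and $\varepsilon(r)\to0$ as $r\to0$.
\end{enumerate}
\end{lemma}

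\subsection{Weighted norms and contraction}

In Regime~I, divide $[0,T]$ into $2^m$ equal intervals, and let $\pi=2^{ml}$ on the $l$-th one, for $1\le l\le 2^m$. In Regime~II, let $m=0$ and $\pi\equiv\sqrt\kappa$. We view $\pi$ as the function $\pi(s\vee t)$ on $[0,T]^2$, and set
\[
\|K\|_+=\|\pi K\|,\qquad\|K\|_-=\|K/\pi\|.
\]
These two norms are dual. For two structures on the same $(\Sigma,\gamma)$, labeled $0$ and $1$, let $\Delta\bC$ and $\Delta\bD$ be the differences of their overlaps. Their distance $\dist$ is given by
\[
\dist^2=\sum_{e=1}^2\int\big(\|\Delta\bC^{1e}\|_-^2+\|\Delta\bD^{1e}\|_+^2\big)\,\d\gamma^{\otimes2}.
\]

We use two kinds of test functions. In both, $e\in\{1,2\}$, $K=K(\sigma^1,\sigma^2)$ is a bounded kernel-valued function, and $K_0$ is a fixed kernel.
\begin{itemize}
\item \emph{Output type:} $f=(K,S^1\otimes S^e-K_0)$ with $\|K_0\|\le\kappa$. We set $[K]^2=\int\|K\|_+^2\,\d\gamma^{\otimes2}$.
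\item \emph{Noise type:} $f=X^{1e}(K)-(K,K_0)$ with $\|K_0\|\le r$. We set $[K]^2=\int\|K\|_-^2\,\d\gamma^{\otimes2}$.
\end{itemize}

\begin{lemma}[Contraction Lemma]\label{l:contraction}
In Regime~I there are $m$ and $r\in(0,1]$, depending only on $\kappa$, such that the following holds whenever $L,\delta\le r$. In Regime~II it holds for given $L$ and $r$ once $\kappa$ is small enough.

For $\varphi\in\sA$, two structures of size $(r,\delta)$ on the same space, and a test function $f$ of either type,
\begin{equation}\label{eq:contraction}
|\nu_1(f)-\nu_0(f)|\le\frac{[K]\,\dist}{4M}+c\,\delta\,\sup\|K\|\,\sup\big(\|\Delta\bC\|+\|\Delta\bD\|\big).
\end{equation}
Moreover, $|\nu_1(\psi(z^1))-\nu_0(\psi(z^1))|\le c\|\psi\|_\infty\dist$ for every bounded measurable $\psi$.
\end{lemma}

\subsection{Noise overlaps of the finite system}

Let $\H_n$ be the space of step functions on $2^n$ equal intervals, and let $\Pi$ be the projection onto $\H_n$. Suppose in this subsection that $S$ takes values in $\H_n$. Let $Y_i\in\H_n$ be the step function of difference quotients of $\theta^i$, and put
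\[
G_i=\sum_jJ_{ij}S(z^j),\qquad x_i=Y_i-G_i .
\]
Girsanov's Theorem gives
\begin{equation}\label{eq:girsanov}
\frac{\d\bP_N}{\d P^{\otimes N}}=e^{\mathcal L},\qquad\mathcal L=\sum_i\Big[(G_i,Y_i)-\tfrac12|G_i|^2\Big].
\end{equation}
Under $\bP_N$, the $x_i$ are independent standard Gaussian vectors of $\H_n$. Let $\langle\cdot\rangle_N$ denote the average under the tilted law $Z_N(\varphi)^{-1}e^{NL_N(\varphi)}\bP_N$ and under its replicas. Define
\begin{equation}\label{eq:overlaps}
C^{ab}=\frac1N\sum_iS_i^a\otimes S_i^b,\qquad D^{ab}=\frac1N\sum_i\big(x_i^a\otimes x_i^b-\delta_{ab}\Pi\big),
\end{equation}
where $S_i^a$ is the output of particle $i$ in replica $a$.

\begin{lemma}[A priori estimates]\label{l:apriori}
For every realization of the disorder and all $y>0$,
\begin{equation}\label{eq:tail}
\big\langle\one_{\|D^{ab}\|>y}\big\rangle_N\le c_n\exp\big\{4\|\varphi\|_\infty N-N\min(y,y^2)/32\big\}.
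\end{equation}
Let $\varphi\in\sA$. In Regime~I assume $512L<r^2\le1$. In Regime~II assume that $r/L^2$ is above, and $\kappa L^2$ is below, suitable absolute constants. Then $\langle\one_{\|D^{ab}\|>r/2}\rangle_N$ is exponentially small in $N$, uniformly on the event $\{\|J\|_\op\le3\}$.

Both statements remain true if the term $i=N$ is dropped from $D^{ab}$, or if particle $N$ is deleted from the system.
\end{lemma}

We now fix the constants. In Regime~I, $\kappa$ determines $M$, then $m$ and $r$, and finally we take $L$ small. In Regime~II, $L$ determines $M$, then we take $r\ge2M$ large enough for Lemma~\ref{l:apriori}, and finally we take $\kappa$ small. None of these choices depends on $n$ or on the particular output $S$.

\section{Proof of the fundamental lemmas}\label{sec:proofs}

\subsection{The weights}

The covariance of $g(\sigma)$ has operator norm at most $1+3r$, and $g$ is independent of $z$. Integrating over $g$ first gives, for any tilt and any real $q$,
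\begin{equation}\label{eq:moments}
\E^\sigma w^q\le\exp\big\{|q|\,\|\varphi\|_\infty+(q^2+|q|)\kappa(1+3r)\big\}.
\end{equation}
By Jensen's inequality, $\E W^q$ obeys the same bound when $q\notin(0,1)$.

\textbf{Regime I.} By~\eqref{eq:moments}, the moments of $\varrho_k^{\pm1}$ are bounded in terms of $\kappa$. Items 1 and 2 then follow from the Cauchy--Schwarz inequality.

For Item 3, the expectation of $w^1\cdots w^k$ with respect to $g$ alone equals
\begin{equation}\label{eq:integrate}
\exp\Big\{\sum_a\varphi(z^a)+\frac12\sum_{a,b}(\bD^{ab},S^a\otimes S^b)\Big\}.
\end{equation}
This is always bounded, and it is $1+O(r)$ when all $\|\bD^{ab}\|\le r$. Taking $k=1,2$ and integrating over $\gamma$, we get $\E(W-1)^2=O(r)$. Since the moments of $W^{\pm1}$ are bounded, it follows that $\|W^{-4}-1\|_4\to0$ as $r\to0$, uniformly over the structures.

Now write $\varrho_4=w^1\cdots w^4+w^1\cdots w^4(W^{-4}-1)$. Item 3 follows by using~\eqref{eq:integrate} for the first term and H\"older's inequality for the second.

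\textbf{Regime II.} For $h\in\H$ and $\|K\|\le1$, condition~\eqref{eq:regular} with $k=1,2$ implies
\begin{equation}\label{eq:subgauss}
\int e^{\int h\,\d\theta}\,\d P_\varphi\le2e^{cL^2|h|^2},\qquad\int e^{|X^{11}(K)|/(cL)}\,\d P_\varphi\le2 .
\end{equation}
Here $c$ is absolute, and $X^{11}$ is computed with $\theta$.

Let $\E_0$ be the law under which, given $\omega$, the paths $\theta^a$ are independent with law $P_\varphi$ and are independent of the Gaussian variables. We recover $B^a$ as $\theta^a-\theta^a(0)-\int_0^\cdot\Xi^a$. By the Cameron--Martin formula,
\[
\E^\sigma[F\varrho_k]=\E_0[Fu^1\cdots u^k/W_0^k],
\]
where
\[
u=\exp\Big\{\int\Xi\,\d\theta-\tfrac12|\Xi|^2+(g(\sigma),S)+\tfrac12(S,VS)\Big\}
\]
and $W_0$ is the thermal average of $u$ under this law.

Integrate over $g$, then over $\theta$ using~\eqref{eq:subgauss}, and then over $\Xi$ using~\eqref{eq:chi}. When $\kappa(L^2+r)$ is small, this bounds $\E_0u^{\pm16}$ by an absolute constant. Jensen's inequality gives the same bound for $\E_0W_0^{\pm16}$. Item 2 follows as before.

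For Item 1 it remains to prove that $\E_0F^2\le cL^8\|F\|_2^2$. By~\eqref{eq:regular}, the polynomials of degree at most $4$ embed from $L^2(P)$ into $L^2(P_\varphi)$ with norm at most $cL$. Hence the tensor product of $k\le4$ such embeddings has norm at most $cL^4$. Next, shifting the arguments of $F$ by the integrals of the $\Xi^a$ multiplies its $L^2(P^{\otimes k})$ norm by at most $c(1+\sum_a|\Xi^a|)^4$. This is seen by expanding the multiple integrals. Averaging over the $\Xi^a$ completes the proof of Lemma~\ref{l:weights}.

\subsection{The contraction}

\textbf{First step: interpolation.} Take the fields of the two structures to be independent, and set
\[
\xi_t=\sqrt t\,\xi_1+\sqrt{1-t}\,\xi_0,\qquad g_t=\sqrt t\,g_1+\sqrt{1-t}\,g_0 .
\]
Interpolate $\Gamma$ and $V$ linearly. This defines a structure of size $(r,2\delta)$ whose overlaps are linear in $t$.

Write the thermal average as an integral against $P(\d\theta)$, with the density $\exp\{\int\Xi\,\d\theta-\frac12|\Xi|^2\}$. At fixed $\theta$, the variable $\Xi$ appears only in this density and in $B=\theta-\theta(0)-\int_0^\cdot\Xi$. Differentiating the density times a polynomial $F(B)$ with respect to $\Xi$, in the direction $h$, replaces $F$ by
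\[
F\int h\,\d B-\partial_hF=\Big(\int h\,\d B\Big)\diamond F,
\]
where $\partial_h$ is the Cameron--Martin derivative. Differentiating with respect to $g(\sigma)$ in the direction $h$ multiplies the integrand by $(h,S)$. We therefore set
\[
\sG^{ab}f=X^{ab}(\Delta\bC^{ab})\diamond f+(\Delta\bD^{ab},S^a\otimes S^b)\,f ,
\]
where $\diamond$ treats functions of the $\sigma^a$ and $z^a$ as constants.

Apply Gaussian integration by parts to the ratio $\Eth[fw^1w^2]/W^2$. For a function $f$ of two replicas this gives
\begin{equation}\label{eq:ibp}
\frac{\d}{\d t}\nu_t(f)=\nu_t\Big(\frac12\sum_{a,b\le2}\sG^{ab}f-2\sum_{a\le2}\sG^{a3}f-\sG^{33}f+3\,\sG^{34}f\Big).
\end{equation}
Replicas $3$ and $4$ come from the derivatives of $W^{-2}$. The variations of $\Gamma$ and $V$ contribute exactly the $\delta_{ab}$ parts of the overlaps. In the same way,
\begin{equation}\label{eq:ibplog}
\frac{\d}{\d t}\E\log W_t=\frac12\nu_t\big(\sG^{11}1-\sG^{12}1\big).
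\end{equation}
The moment bounds~\eqref{eq:moments} justify the differentiations, including the passage from finitely to infinitely many Gaussian coordinates.

\textbf{Second step: crude bounds.} By Item 1 of Lemma~\ref{l:weights}, with an absolute constant $c$,
\begin{equation}\label{eq:crude}
\big|\E^\sigma[\varrho_4\,\sG^{ab}f]\big|\le cM\|K\|
\begin{cases}
\kappa\|\Delta\bC^{ab}\|+\kappa^2\|\Delta\bD^{ab}\| &\text{(output type)},\\
(1+r)\big(\|\Delta\bC^{ab}\|+\kappa\|\Delta\bD^{ab}\|\big) &\text{(noise type)}.
\end{cases}
\end{equation}
The same argument for $f=\psi(z^1)$ proves the last assertion of the lemma.

Let $\|K\|_*$ denote $\|K\|_+$ for output type and $\|K\|_-$ for noise type. Call $(\sigma^1,\dots,\sigma^4)$ \emph{good} if all $\|\bD^{ab}\|\le r$ in both structures. The other quadruples have measure at most $12\delta$. By~\eqref{eq:crude}, they contribute only the last term of~\eqref{eq:contraction}.

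The coefficients in~\eqref{eq:ibp} have absolute values summing to $10$. By~\eqref{eq:nu} and the Cauchy--Schwarz inequality, it is thus enough to prove, for good quadruples,
\begin{equation}\label{eq:goal}
\big|\E^\sigma[\varrho_4\,\sG^{ab}f]\big|\le\frac{\|K\|_*}{60M}\big(\|\Delta\bC^{ab}\|_-+\|\Delta\bD^{ab}\|_+\big).
\end{equation}
In Regime~II we have $\pi=\sqrt\kappa$. Then~\eqref{eq:crude} is the same inequality with $cM(1+r)\kappa$ in place of $1/(60M)$, so~\eqref{eq:goal} holds for small $\kappa$.

\textbf{Third step: causality.} Consider Regime~I. By Item 3 of Lemma~\ref{l:weights}, replacing $\varrho_4$ by $1$ changes the left side of~\eqref{eq:goal} by at most
\begin{equation}\label{eq:error}
c\,\varepsilon(r)\,(\max\pi)^2\,\|K\|_*\big(\|\Delta\bC^{ab}\|_-+\|\Delta\bD^{ab}\|_+\big),
\end{equation}
where $c$ depends only on $\kappa$.

Under $\E^\sigma$, the variable $S^a_sS^b_t$ is measurable with respect to $\omega$, the fields, the initial positions, and the Brownian motions up to time $s\vee t$. Hence
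\[
\big|\E^\sigma[S^a_sS^b_t\,X^{a'b'}(K')]\big|\le\sqrt2A^2\,\|K'\one_{[0,s\vee t]^2}\|.
\]
The choice of $\pi$ gives $\int_u^T\pi(v)^{-2}\,\d v\le2T2^{-m}\pi(u)^{-2}$. By Fubini's Theorem,
\[
\iint\pi(s\vee t)^{-2}\,\|K'\one_{[0,s\vee t]^2}\|^2\,\d s\,\d t\le4T^22^{-m}\|K'\|_-^2 .
\]
Combining the last two displays, we obtain for all kernels $K',K''$
\begin{equation}\label{eq:volterra}
\big|\E^\sigma[(K'',S^a\otimes S^b)\,X^{a'b'}(K')]\big|\le3\kappa\,2^{-m/2}\|K''\|_+\|K'\|_- .
\end{equation}

We can now estimate $\E^\sigma[\sG^{ab}f]$ term by term.
\begin{itemize}
\item \emph{Output type, term in $\Delta\bC$.} The part containing $K_0$ has mean zero. By~\eqref{eq:volterra}, the rest is at most $3\kappa2^{-m/2}\|K\|_+\|\Delta\bC^{ab}\|_-$.
\item \emph{Output type, term in $\Delta\bD$.} Since $\pi\ge2^m$, this is at most $2\kappa^24^{-m}\|K\|_+\|\Delta\bD^{ab}\|_+$.
\item \emph{Noise type, term in $\Delta\bC$.} This is a sum of elements of the second and fourth chaoses, so its mean is zero.
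\item \emph{Noise type, term in $\Delta\bD$.} By~\eqref{eq:volterra} with $K''=\Delta\bD^{ab}$, and since $\|K_0\|\le r$, this is at most
\[
\big(3\kappa2^{-m/2}+r\kappa\max\pi\big)\|K\|_-\|\Delta\bD^{ab}\|_+ .
\]
\end{itemize}
The constant $M$ does not depend on $m$ or $r$. We first take $m$ large, and then take $r$ so small that~\eqref{eq:error} and the term $r\kappa\max\pi$ are negligible. This proves~\eqref{eq:goal}, and with it Lemma~\ref{l:contraction}.

\subsection{The a priori estimates}

Let $K\in\H_n\otimes\H_n$ with $\|K\|=1$. Under $\bP_N^{\otimes2}$, the variable $N(K,D^{ab})$ is a sum of independent copies of $X^{ab}(K)$. Diagonalizing the quadratic form shows that $\E e^{tX^{ab}(K)}\le e^{2t^2}$ for $|t|\le1/4$. Chernoff's bound and a $1/2$-net of the unit sphere give
\[
\bP_N^{\otimes2}(\|D^{ab}\|>y)\le c_ne^{-N\min(y,y^2)/32}.
\]
The tilted law of two replicas has density at most $e^{4\|\varphi\|_\infty N}$ with respect to $\bP_N^{\otimes2}$. This proves~\eqref{eq:tail}, and the claim in Regime~I follows by taking $y=r/2$.

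In Regime~II, let $P_0$ be the product of the measures $P_\varphi$ associated with $\omega^1,\dots,\omega^N$. The tilted law is proportional to $e^{\mathcal L}P_0$. Assume that $\|J\|_\op\le3$, so that $\sum_i|G_i|^2\le9\kappa N$.

We use the standard decoupling argument~\cite{vershynin}. The sum $\sum_i(G_i,Y_i)$ is the average, over all subsets $I\subset\{1,\dots,N\}$, of
\[
4\sum_{i\in I}\Big(\sum_{j\notin I}J_{ij}S(z^j),\,Y_i\Big).
\]
Apply Jensen's inequality to this average, condition on the particles outside $I$, and use~\eqref{eq:subgauss}. For small $\kappa L^2$ we get
\[
P_0(e^{\pm2\mathcal L})\le2^Ne^{cL^2\kappa N}\le3^N .
\]
Hence the density of the tilted law has $L^2(P_0)$ norm at most $3^N$. Every event $E$ of two replicas therefore satisfies $\langle\one_E\rangle_N\le9^NP_0^{\otimes2}(E)^{1/2}$.

Let $D_Y^{ab}$ be defined as $D^{ab}$, with $Y_i$ in place of $x_i$. By~\eqref{eq:subgauss}, the variable $\exp\{(K,Y_i^a\otimes Y_i^b-\delta_{ab}\Pi)/(cL^2)\}$ has mean at most $4$ under $P_0^{\otimes2}$. For $a\neq b$, one integrates first over $Y_i^a$ and then uses that $|KY^b_i|^2-1$ belongs to the second chaos. The net argument now shows that $\|D_Y^{ab}\|\le cL^2$ outside an event of exponentially small tilted probability, for an absolute constant $c$. Finally,
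\[
\|D^{ab}\|\le\|D_Y^{ab}\|+6\sqrt{\kappa\big(1+\max_{a'}\|D_Y^{a'a'}\|\big)}+9\kappa ,
\]
which proves the claim. The same arguments apply with one term or one particle fewer. This proves Lemma~\ref{l:apriori}.

\section{The replica-symmetric solution}\label{sec:rs}

In this section we prove Items 1, 3 and 4 of Theorem~\ref{t:free}.

\subsection{The fixed point}

Let $\mathcal K$ be the convex set of parameters such that
\[
\|\hat C\|_+^2+\|\hat Q\|_+^2\le r^2\ \text{ in Regime I},\qquad\|\hat C\|^2+\|\hat Q\|^2\le r^2\ \text{ in Regime II}.
\]
These parameters define structures of size $(r,0)$. We first check that $\sT_\varphi$ maps $\mathcal K$ to itself.

The relations $0\le Q'\le C'$ and $\tr C'\le\kappa$ are clear. Define $\hat m\in\H$ by $(\hat m,h)=\langle\int h\,\d B\rangle$. Then $\hat Q'=\E[\hat m\otimes\hat m]\ge0$. By Bessel's inequality, $\tr\hat Q'\le\E(w/W)^2$, and by~\eqref{eq:moments} this is bounded on $\mathcal K$.

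In Regime~II, Lemma~\ref{l:weights} gives $\|\hat C'\|,\|\hat Q'\|\le\sqrt2M$. This suffices because $r\ge2M$.

In Regime~I, compare $p$ with $p^0=(C,Q,0,0)$, which is at distance at most $r$. By Lemma~\ref{l:contraction} and duality, each of the last two components of $\sT_\varphi(p)-\sT_\varphi(p^0)$ has $\|\cdot\|_+$ norm at most $r/4$. At $p^0$ we have $|\varrho_2-1|\le e^{4L}-1$, and the variables $X^{1e}(K)$ are centered. Thus the last two components of $\sT_\varphi(p^0)$ have $\|\cdot\|_+$ norm at most $cL\max\pi$. This is below $r/4$ for small $L$, and invariance follows.

Applying Lemma~\ref{l:contraction} and duality to each of the four components gives
\[
\dist\big(\sT_\varphi(p),\sT_\varphi(\tilde p)\big)\le\tfrac12\,\dist(p,\tilde p),\qquad p,\tilde p\in\mathcal K .
\]
The iterates of $0$ form a Cauchy sequence with bounded traces. Their limit $p_\varphi$ is therefore in $\mathcal K$, and it is the unique fixed point there. This proves Item 1.

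\subsection{Differentiability}

Let $p_t$ be a segment in $\mathcal K$ with increment $(\Delta C,\Delta Q,\Delta\hat C,\Delta\hat Q)$, and let primes denote the components of $\sT_\varphi(p_t)$. By~\eqref{eq:ibplog},
\begin{multline*}
2\frac{\d}{\d t}\Phi(\varphi,p_t)=(\Delta C,\hat C'-\hat C_t)+(\Delta\hat C,C'-C_t)\\
-(\Delta Q,\hat Q'-\hat Q_t)-(\Delta\hat Q,Q'-Q_t).
\end{multline*}
Taking a segment that starts at $p_\varphi$, we deduce
\begin{equation}\label{eq:critical}
|\Phi(\varphi,p)-\Lambda(\varphi)|\le c\,\dist(p,p_\varphi)^2,\qquad p\in\mathcal K .
\end{equation}

Replacing $\varphi$ by $\varphi+\psi$ multiplies $\varrho_2$ by $1+O(\|\psi\|_\infty)$. The contraction property then gives $\dist(p_{\varphi+\psi},p_\varphi)=O(\|\psi\|_\infty)$. By~\eqref{eq:critical},
\[
\Lambda(\varphi+\psi)=\Phi(\varphi+\psi,p_\varphi)+O(\|\psi\|_\infty^2)=\Lambda(\varphi)+\mu_\varphi(\psi)+O(\|\psi\|_\infty^2).
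\]
This proves Item 3. For $\varphi=0$ all iterates have $\hat C=\hat Q=0$, so $\Lambda(0)=0$. Consequently,
\begin{equation}\label{eq:integral}
\Lambda(\varphi)=\int_0^1\mu_{s\varphi}(\varphi)\,\d s .
\end{equation}

\subsection{The entropy formula}

We work at the fixed point, and write $\Gamma=C-Q$. Gaussian integration by parts gives $\E\langle(g,S)\rangle=(\hat Q,\Gamma)$. Hence
\[
\E\Big\langle\log\frac wW\Big\rangle=\mu_\varphi(\varphi)+(\hat Q,\Gamma)+\frac12(\hat C-\hat Q,C)-\E\log W .
\]
Together with~\eqref{eq:functional}, this is~\eqref{eq:rate}.

The quantity $\langle\log(w/W)\rangle$ is the relative entropy of $\langle\cdot\rangle$ with respect to the untilted thermal law. Integration by parts in $\zeta$ and the Cameron--Martin formula give $\langle\zeta\rangle=\Gamma\hat m$. Apply the entropy inequality to the function $(\hat m,\zeta)+\int\hat m\,\d B$. This yields
\[
\Big\langle\log\frac wW\Big\rangle\ge\frac12(\hat m,\Gamma\hat m)+\frac12|\hat m|^2 .
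\]
Taking expectations, we obtain $H(\varphi)\ge\frac12\tr\hat Q$.

Suppose that $H(\varphi)=0$. Then $\hat Q=0$, and~\eqref{eq:rate} forces $w=W$ almost surely. Thus $B$ is a Brownian motion under $\langle\cdot\rangle$, so $\hat C=0$ and $w=e^\varphi$. Given the frozen variables, the law of $\theta$ is equivalent to $P$. Hence $\varphi(\omega,\cdot)$ is $P$-almost surely constant for almost every $\omega$. This proves Item 4.

\section{The quenched free energy}\label{sec:cavity}

Here we prove Item 2 of Theorem~\ref{t:free}. Fix $\varphi\in\sA$. Until Subsection~\ref{subsec:general}, we assume that $S$ takes values in $\H_n$ for some $n\ge m$, and constants may depend on $n$ and $\varphi$. We write $\nu_N=\E\langle\cdot\rangle_N$.

\subsection{Removing one particle}

Let $\gamma^-$ be the tilted law of $\sigma=(z^1,\dots,z^{N-1})$ in the system without particle $N$. Let $J^-$ be the coupling matrix of that system, and let
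\[
x_k^-=x_k+J_{kN}S(z^N),\qquad k<N,
\]
be its noises. Define $C_-^{ab}$ and $D_-^{ab}$ as in~\eqref{eq:overlaps}, with sums over $k<N$ and with $x_k^-$ in place of $x_k$. Set
\[
\xi(\sigma)=\sum_{k<N}J_{Nk}S(z^k),\qquad g(\sigma)=\sum_{k<N}J_{kN}x_k^-,\qquad v=\sum_{k<N}J_{kN}^2 .
\]
Expanding the squares in~\eqref{eq:girsanov} shows that the tilted law of the full system is proportional to
\begin{equation}\label{eq:cavity}
\gamma^-(\d\sigma)\,P_{\xi(\sigma)}(\d\theta^N)\,\exp\Big\{\varphi(z^N)+\big(g(\sigma),S(z^N)\big)-\frac v2|S(z^N)|^2\Big\}.
\end{equation}
Here $P_\xi$ is the law of $\theta(0)+\int_0^\cdot\xi+B$.

Let $\mathcal E=\{\|J^-\|_\op\le3\}$. Let $\Sigma=\{\|D_-^{11}\|\le r\}$ and $\gamma=\gamma^-(\cdot\,|\Sigma)$. Condition on the disorder of the smaller system, and suppose that $\mathcal E$ holds. The fields above, together with $\Gamma=0$ and $V=-\frac{N-1}N\Pi$, form a structure on $(\Sigma,\gamma)$. We call it structure~$1$. Its overlaps are exactly $C_-^{ab}$ and $D_-^{ab}$. By Lemma~\ref{l:apriori}, it has size $(r,\delta_N)$ with a deterministic $\delta_N\to0$.

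We claim that
\begin{equation}\label{eq:transfer}
\nu_N(F)=\E[\one_{\mathcal E}\,\nu_1(F)]+o(1)
\end{equation}
for every function $F$ of two replicas such that $\nu_N(F^2)\le N^c$ and $\nu_1(F^2)\le c$ on $\mathcal E$.

To see this, note that the event $\{\|J\|_\op\le3,\ |v-\frac{N-1}N|\le N^{-1/4}\}$ is contained in $\mathcal E$ and fails with superpolynomially small probability. On this event, \eqref{eq:cavity} conditioned on $\Sigma$ has density $1+O(N^{-1/4})$ with respect to the Gibbs measure of structure~$1$. Moreover, $D_-^{11}$ differs by $O(N^{-1/2})$ from $D^{11}$ with its last term dropped, whenever the latter has norm at most $r/2$. By Lemma~\ref{l:apriori}, $\langle\one_{\sigma\notin\Sigma}\rangle_N$ is therefore exponentially small on the same event. The claim follows from the Cauchy--Schwarz inequality.

By~\eqref{eq:tail}, all moments of $\|D^{ab}\|$ under $\nu_N$ are bounded. Hence the moments of $|x_N|$ grow at most polynomially in $N$. Under $\nu_1$ they are bounded, by~\eqref{eq:moments}. Applying~\eqref{eq:transfer}, we find that they are also bounded under $\nu_N$. It follows that
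\begin{equation}\label{eq:close}
\nu_N\big(\|C^{ab}-C_-^{ab}\|^2+\|D^{ab}-D_-^{ab}\|^2\big)\to0 .
\end{equation}

\subsection{Convergence of the overlaps}

Write $p_\varphi=(C,Q,\hat C,\hat Q)$. Since $S\in\H_n$, the kernels $C$ and $Q$ are step kernels. For the same reason, the single-site model is unchanged if $\hat C$ and $\hat Q$ are replaced by $\Pi\hat C\Pi$ and $\Pi\hat Q\Pi$. We make this replacement, and call the resulting structure on $(\Sigma,\gamma)$ structure~$0$. The fixed-point equations~\eqref{eq:map} still hold for step kernels $K$.

Let $\Delta C^{11}=C^{11}-C$ and $\Delta C^{12}=C^{12}-Q$. Let $\Delta D^{11}=D^{11}-\hat C$ and $\Delta D^{12}=D^{12}-\hat Q$. Put
\[
\mathcal D=\sum_{e=1}^2\big(\|\Delta C^{1e}\|_-^2+\|\Delta D^{1e}\|_+^2\big),
\]
and consider the four functions
\begin{align*}
f_1&=(\pi^{-2}\Delta C^{11},\,S_N^1\otimes S_N^1-C),&f_3&=(\pi^2\Delta D^{11},\,x_N^1\otimes x_N^1-\Pi-\hat C),\\
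f_2&=(\pi^{-2}\Delta C^{12},\,S_N^1\otimes S_N^2-Q),&f_4&=(\pi^2\Delta D^{12},\,x_N^1\otimes x_N^2-\hat Q).
\end{align*}
The particles are exchangeable under $\nu_N$, so $\nu_N(\mathcal D)=\sum_j\nu_N(f_j)$.

Define $\mathcal D^-$ and $f_j^-$ in the same way, with $C_-^{ab}$ and $D_-^{ab}$ as overlaps. By~\eqref{eq:close} and~\eqref{eq:transfer},
\begin{equation}\label{eq:identity}
\E[\one_{\mathcal E}\,\nu_1(\mathcal D^-)]=\sum_{j=1}^4\E[\one_{\mathcal E}\,\nu_1(f_j^-)]+o(1).
\end{equation}

Because $n\ge m$, the first argument $K_j$ of each $f_j^-$ is a step kernel. It is bounded on $\Sigma^2$. Thus $f_1^-$ and $f_2^-$ are test functions of output type, and $f_3^-$ and $f_4^-$ are of noise type. If $\dist$ is the distance between structures $0$ and $1$, then $\sum_j[K_j]^2=\dist^2$.

Under $\nu_0$, the variables of particle $N$ are independent of $(\sigma^1,\sigma^2)$. The fixed-point equations therefore give $\nu_0(f_j^-)=0$. By Lemma~\ref{l:contraction}, the right side of~\eqref{eq:identity} is at most
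\[
\frac1{2M}\E[\one_{\mathcal E}\,\dist^2]+o(1).
\]
By Item 2 of Lemma~\ref{l:weights}, the left side is at least $M^{-1}\E[\one_{\mathcal E}\,\dist^2]$. We conclude that $\E[\one_{\mathcal E}\,\dist^2]\to0$.

The last assertion of Lemma~\ref{l:contraction} and~\eqref{eq:transfer} now yield $\nu_N(\psi(z^N))\to\mu_\varphi(\psi)$ for every bounded measurable $\psi$. The derivative in $s$ of $N^{-1}\E\log Z_N(s\varphi)$ is $\nu_N(\varphi(z^N))$, computed with the tilt $s\varphi\in\sA$. By dominated convergence and~\eqref{eq:integral},
\begin{equation}\label{eq:mean}
\frac1N\E\log Z_N(\varphi)\to\Lambda(\varphi).
\end{equation}

\subsection{Almost sure convergence}

Let $Z^-$ be the partition function without particle $N$. Then $Z_N/Z^-$ is the total mass of~\eqref{eq:cavity}. Averaging over the variables $J_{kN}$ and using~\eqref{eq:tail}, we get
\[
\E[Z_N/Z^-]\le c\,\E\int e^{\kappa\|D_-^{11}\|/2}\,\d\gamma^-\le c .
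\]
By Jensen's inequality,
\[
\log\frac{Z_N}{Z^-}\ge-\|\varphi\|_\infty-\frac{\kappa v}2+\iint\big(g(\sigma),S(z^N)\big)\,\d P_{\xi(\sigma)}\,\d\gamma^- .
\]
The right side has a bounded fourth moment, again by~\eqref{eq:tail}. The two bounds together give $\E|\log(Z_N/Z^-)|^4\le c$. By symmetry, the same is true when any other particle is removed.

Reveal the disorder in $N$ steps. At step $i$, expose $\omega^i$ and the pairs $(J_{ij},J_{ji})$ with $j<i$. The partition function without particle $i$ does not depend on these variables. Hence the martingale increments of $\log Z_N$ are bounded in $L^4$. Burkholder's inequality gives $\E|\log Z_N-\E\log Z_N|^4\le cN^2$. By the Borel--Cantelli Lemma, \eqref{eq:mean} also holds almost surely, without the expectation.

\subsection{General outputs}\label{subsec:general}

Let $S$ be a general output. On each interval of the $n$-th grid, let $S^n$ be the average of $S$ over the preceding interval, with $S^n=0$ on the first one. Then $S^n$ is progressively measurable, is bounded by $A$, and takes values in $\H_n$. Moreover, $S^n(z)\to S(z)$ in $\H$ for every $z$. A superscript $n$ will denote the objects built from $S^n$. The class $\sA$ is the same for all of them.

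By pointwise convergence of the weights and~\eqref{eq:moments}, we have
\[
\sT^n_\varphi(p_\varphi)\to p_\varphi\qquad\text{and}\qquad\Phi^n(\varphi,p_\varphi)\to\Lambda(\varphi).
\]
The maps $\sT_\varphi^n$ are uniform contractions, so $p^n_\varphi\to p_\varphi$. By~\eqref{eq:critical}, $\Lambda^n(\varphi)\to\Lambda(\varphi)$. Appendix~\ref{app:grid} shows that, almost surely,
\begin{equation}\label{eq:grid}
\lim_{n\to\infty}\limsup_{N\to\infty}\frac1N\big|\log Z_N^n(\varphi)-\log Z_N(\varphi)\big|=0 .
\end{equation}
This completes the proof of Theorem~\ref{t:free}.

\section{The large deviation bounds}\label{sec:ldp}

The function $\varphi\mapsto N^{-1}\log Z_N(\varphi)$ is convex and $1$-Lipschitz in the uniform norm. The convergence in Theorem~\ref{t:free} therefore holds almost surely for all tilts in a given separable subset of $\sA$ at once.

For $\varphi\in\sA$ and bounded measurable $\psi$, differentiability gives
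\[
\lim_{N\to\infty}\frac1N\log\Big\langle e^{tN(L_N(\psi)-\mu_\varphi(\psi))}\Big\rangle_N=o(t)\qquad\text{as }t\to0 .
\]
By Chebyshev's inequality, for almost every realization of the disorder,
\begin{equation}\label{eq:lln}
L_N(\psi)\to\mu_\varphi(\psi)\quad\text{in probability under }\langle\cdot\rangle_N .
\end{equation}
We will combine this with the identity
\begin{equation}\label{eq:untilt}
\bP_N(E)=Z_N(\varphi)\,\big\langle e^{-NL_N(\varphi)}\one_E\big\rangle_N .
\end{equation}

\subsection{Proof of Theorem~\ref{t:local}}

Let $\Lambda_\psi(\lambda)=\Lambda(\lambda\cdot\psi)$, and define the open set
\[
\mathcal U=\{y\in\R^k:\ \lambda\cdot y<\Lambda_\psi(\lambda)\text{ whenever }|\lambda|=\lambda_0\}.
\]
We first check that $\mu^*(\psi)\in\mathcal U$. Let $\varphi=\lambda\cdot\psi$ with $|\lambda|=\lambda_0$. By convexity, $\Lambda(\varphi)\ge\mu^*(\varphi)$. If equality held, then $s\mapsto\Lambda(s\varphi)$ would be linear on $[0,1]$, and we would have $H(\varphi)=0$. Since $\psi$ is non-degenerate, Item 4 of Theorem~\ref{t:free} excludes this.

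\textbf{Upper bound.} Let $O\subset\mathcal U$ be open. The variable $L_N(\psi)$ takes values in a fixed compact set. Cover the intersection of this set with $\overline O$ by finitely many small balls, and apply~\eqref{eq:untilt} to each ball with the optimal $\lambda$. This gives the upper bound $-\inf_{\overline O}H_\psi$. It equals $-\inf_OH_\psi$, because $H_\psi$ is Lipschitz.

\textbf{Lower bound.} Let $y\in O$. The function $\lambda\cdot y-\Lambda_\psi(\lambda)$ vanishes at the origin and is negative on the sphere $|\lambda|=\lambda_0$. Its maximum is therefore attained at an interior point $\lambda$, where $y=\nabla\Lambda_\psi(\lambda)=\mu_{\lambda\cdot\psi}(\psi)$. By~\eqref{eq:lln} and~\eqref{eq:untilt}, for small $\delta$,
\[
\liminf_{N\to\infty}\frac1N\log\bP_N\big(|L_N(\psi)-y|<\delta\big)\ge-H_\psi(y)-\lambda_0\delta .
\]
Letting $\delta\to0$ and optimizing over $y\in O$ proves Item 1.

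For Item 2, apply~\eqref{eq:lln} to a countable convergence-determining class. Then $L_N\to\mu_\varphi$ weakly, in probability under $\langle\cdot\rangle_N$. Since $\varphi$ is continuous, $L_N(\varphi)$ is uniformly close to $\mu_\varphi(\varphi)$ on small balls around $\mu_\varphi$. The claim follows from~\eqref{eq:untilt}.

\subsection{Proof of Theorem~\ref{t:full}}

We first show that all tilts $\varphi=\psi\circ\Psi$ are $L'$-regular, with an $L'$ that does not depend on $\psi$. For finite $\mathcal X$, the density of $P_\varphi$ with respect to $P$ is at most $1/\inf_{\omega,x}P(\Psi(\omega,\cdot)=x)$. Then~\eqref{eq:regular} follows from hypercontractivity.

For the phases, let $y\in\R^k$ be the vector of normalized increments of $\theta$ between the times $0,t_1,\dots,t_k$. Given $\theta(0)$ and $\Psi$, each $y_j$ is a standard Gaussian variable restricted to a translate of a fixed lattice. Hence $\|y\|_{L^q(P_\varphi)}\le c\sqrt q$, uniformly in $\psi$. The part of the white noise orthogonal to these increments is independent of $y$, and its law is not changed by the tilt.

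An element of the chaos of order $l\le4$ has a finite orthogonal expansion $F=\sum_\alpha h_\alpha(y)F_\alpha$. Here the $h_\alpha$ are normalized Hermite polynomials, and $F_\alpha$ belongs to the chaos of order $l-|\alpha|$ of the orthogonal part. Therefore
\[
\|F\|_{L^q(P_\varphi)}\le c\sum_\alpha q^{|\alpha|/2}\,q^{(l-|\alpha|)/2}\,\|F_\alpha\|_2\le c\,q^{l/2}\|F\|_{L^2(P)} .
\]

Now take $L>\max(L',1)$ and $\kappa_0=\kappa(L)$. The space $C(\mathcal X)$ is separable. By Theorem~\ref{t:free}, almost surely, $N^{-1}\log Z_N(\psi\circ\Psi)$ converges for every $\psi\in C(\mathcal X)$. The limit is a finite and Gateaux differentiable function of $\psi$. Exponential tightness is automatic, since $\mathcal X$ is compact.

For an exponentially tight family in a locally convex space, these two properties of the limit imply the LDP, with its Legendre transform as good rate function~\cite[Corollary~4.6.14]{dz}. We apply this result in the space of signed measures on $\mathcal X$ with the weak-$*$ topology, and the theorem follows.

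\appendix
\section{The change of measure for the time grid}\label{app:grid}

Here we prove~\eqref{eq:grid}, using Girsanov's Theorem and H\"older's inequality as in~\cite{bpr}. Almost surely, $\|J\|_\op\le3$ for all large $N$, and we assume this. Let $e_i=\sum_jJ_{ij}(S^n-S)(z^j)$. Then
\[
R:=\log\frac{\d\bP_N^n}{\d\bP_N}=\sum_i\int e_i\,\d B^i-\frac{\mathsf v}2,\qquad
\mathsf v:=\sum_i|e_i|^2\le9\sum_j|(S^n-S)(z^j)|^2 .
\]
We have $Z_N^n/Z_N=\langle e^R\rangle_N$. For $q\ge1$, Jensen's inequality gives
\[
\Big|\log\frac{Z^n_N}{Z_N}\Big|\le\frac1q\log\langle e^{q|R|}\rangle_N\le\frac1q\Big(2\|\varphi\|_\infty N+\log\bE_Ne^{q|R|}\Big).
\]
Factoring out an exponential martingale and applying the Cauchy--Schwarz inequality, we get $\bE_Ne^{\pm qR}\le(\bE_Ne^{3q^2\mathsf v})^{1/2}$.

The drifts in~\eqref{eq:system} have total squared norm at most $9\kappa N$. Hence $\d\bP_N/\d P^{\otimes N}$ has second moment at most $e^{9\kappa N}$. A second use of the Cauchy--Schwarz inequality reduces the estimate to the product measure $P^{\otimes N}$. By the law of large numbers for the media, the upper limit in~\eqref{eq:grid} is almost surely at most
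\[
\frac1q\Big(2\|\varphi\|_\infty+\frac{9\kappa}4+\frac14\int\log\Big[\int e^{54q^2|S^n-S|^2}\,\d P\Big]\,\d\mu_{\rm med}\Big).
\]
The last term vanishes as $n\to\infty$, by dominated convergence. Letting $q\to\infty$ proves~\eqref{eq:grid}.

\end{document}
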